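\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\overset{\mathrm{w}}{\longrightarrow}}
\newcommand{\cind}{\overset{d}{\longrightarrow}}
\newcommand{\tk}{t-k:t-1}
\newcommand{\sk}{s-k:s-1}

\title{\textbf{A pathwise proof of convergence to the hidden tail chain
for extremes of higher-order Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papastathopoulos, Casey and Tawn showed that a $k$th order Markov chain,
conditioned on a large initial value and affinely normalized, converges in
distribution to a process called the hidden tail chain. We give a short proof
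of their theorem in full generality. The conditioned chains, for all
thresholds, are generated from one sequence of uniform random variables. On
almost every sample path the theorem then reduces to taking the limit of a sum
and a product of real numbers. No auxiliary lemma on transition kernels, no
uniform convergence on compact sets and no extended continuous mapping theorem
is needed. The same proof covers nonnegative chains with scale norming only.
There it removes a hypothesis that fails for higher-order chains with inverted
logistic dependence.
\end{abstract}

\section{Introduction}

The way in which a Markov chain leaves an extreme state determines how its
large values cluster. For asymptotically dependent chains, \citet{smith} and
\citet{perfekt} described this behaviour by a random walk, the \emph{tail
chain}, and \citet{yun} and \citet{js} extended the description to
higher-order and to multivariate chains. Under asymptotic independence the
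tail chain is degenerate, and each lag needs a normalization of its own. For
first-order chains such limits were obtained by \citet{ks} and, with the affine
norming of \citet{ht}, by \citet{pstb}. The main theorem of \citet{pct} treats
chains of any order $k$. It gives conditions on the first $k$ states and on the
transition kernel under which
\[
  \left\{\frac{X_t-a_t(X_0)}{b_t(X_0)}: t\ge 1\right\}\,\Big|\,\{X_0>u\}
  \cind \{Z_t:t\ge1\},\qquad u\to\infty,
\]
where the \emph{hidden tail chain} $\{Z_t\}$ obeys a location--scale recursion
of order $k$ with i.i.d.\ innovations.

The proofs of such results that we know proceed by induction on
finite-dimensional laws. One integrates a test function over the last state,
shows that the resulting function of the earlier states converges in a locally
uniform sense, and then passes to the limit in an integral in which both the
integrand and the measure vary. \citet{pct} do this with two auxiliary results.
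Their Lemma~1, on locally uniform convergence of kernel integrals, is adapted
from \citet{pstb}, and their Lemma~3, on varying integrands, from \citet{ks}.
In the regularly varying setting, \citet[Theorem~2.1]{js} and
\citet[Theorem~1]{segers20} instead apply the extended continuous mapping
theorem at each step. The general principle, that continuous convergence of
kernels carries over to the chains, goes back at least to \citet{karr}.

Our aim is to show that none of this is required. We generate the chain by
inverting its transition distribution function at uniform random variables, and
we use the same uniforms for every threshold. Inversion commutes with changes
of location and scale, so the hypothesis on the kernel says that the
standardized residual of each transition converges \emph{as a number}. The
recursion for $\{Z_t\}$ is then the limit of an algebraic identity. After the
first $k$ states, the argument involves no convergence of measures or of
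integrals. It also calls on the hypotheses only at the points that the limit
path visits, and so the separate treatment of boundary mass for nonnegative
chains disappears.

The ingredients are classical. Update functions for tail chains are due to
\citet{segers07}; he and \citet{js} assume that these functions converge
pointwise. Closest to our approach is \citet[Section~2.3]{rz}, who show, for
first-order chains with linear scaling, that convergence of the kernel yields
such an update function through the probability integral transform or
Skorokhod's theorem. Their limit theorem for the chain (Theorem~3.1) is,
however, again proved by induction on integrals. \citet{pct} use a quantile
recursion to describe the limit in their Theorem~2. Our comparison of quantiles
is the textbook one \citep[proof of Theorem~25.6]{bill95}, and the averaging
over $X_0$ in our first step is the usual source of independence under random
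norming \citep{hr}. What we add is the observation that the whole proof can be
run on a single sample path.

\paragraph{Organization of the paper.}
Section~\ref{sec:theory} states the assumptions and the two limit theorems.
Section~\ref{sec:example} gives an example in which the weaker hypotheses of
the second theorem are needed. The proofs are in Appendix~\ref{sec:proofs}.
Numbered results of \citet{pct} refer to the arXiv version.

\paragraph{Some notation.}
We write $\bm x_{i:j}=(x_i,\dots,x_j)$, an empty vector if $j<i$, and use the
same convention for functions. Arithmetic and inequalities between vectors are
componentwise. A distribution and its distribution function share a symbol, and
$\wk$ and $\cind$ denote weak convergence and convergence in distribution. For
a distribution function $F$ on $\RR$ and $p\in(0,1)$, let
$F^{\leftarrow}(p)=\inf\{y:F(y)\ge p\}$. By right-continuity,
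\begin{equation}\label{eq:inverse}
  F^{\leftarrow}(p)\le y\quad\Longleftrightarrow\quad p\le F(y).
\end{equation}
In particular, $F^{\leftarrow}(U)\sim F$ when $U$ is uniform on $(0,1)$.

\section{Theory}\label{sec:theory}

\subsection{The chain and its initial state}

Throughout, $\{X_t:t=0,1,\dots\}$ is a real-valued homogeneous Markov chain of
order $k\ge1$ with transition distribution function $\pi$, so that
\[
  \PP(X_t\le y\mid \bm X_{0:t-1})=\pi(\bm X_{\tk},y),\qquad t\ge k .
\]
Stationarity is not assumed. We write $\pi^{\leftarrow}(\bm x,\cdot)$ for the
inverse of $\pi(\bm x,\cdot)$; it is jointly measurable by \eqref{eq:inverse}.

\begin{description}
\item[Assumption $A_0$.] We have $\PP(X_0>u)>0$ for all $u$. For some function
  $\sigma>0$ and some distribution $H_0$ on $[0,\infty)$, the law of
  $(X_0-u)/\sigma(u)$ given $X_0>u$ converges weakly to $H_0$ as $u\to\infty$.
\end{description}

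\subsection{Location and scale norming}

Let $a_0(v)=v$ and $b_0(v)=1$. For $t\ge1$ let $a_t:\RR\to\RR$ and
$b_t:\RR\to(0,\infty)$ be measurable. The next two assumptions concern the
first $k$ states and the later transitions, respectively. The first is void
when $k=1$.

\begin{description}
\item[Assumption $A_1$.] The conditional law $G_v$ of
  $\{\bm X_{1:k-1}-\bm a_{1:k-1}(v)\}/\bm b_{1:k-1}(v)$ given $X_0=v$ satisfies
  $G_v\wk G$ as $v\to\infty$, for some distribution $G$ on $\RR^{k-1}$.

\item[Assumption $A_2$.] There are measurable functions $a:\RR^k\to\RR$ and
  $b:\RR^k\to(0,\infty)$, continuous functions $\psi_t^a,\psi_t^b$ on $\RR^k$
  for $t\ge k$, and a distribution $K$ on $\RR$ with the following property. If
  $t\ge k$, $v_n\to\infty$ and $\bm z_n\to\bm z\in\RR^k$, then the points
  $\bm x_n=\bm a_{\tk}(v_n)+\bm b_{\tk}(v_n)\,\bm z_n$ satisfy
  \begin{itemize}
  \item[$(i)$] $\dfrac{a(\bm x_n)-a_t(v_n)}{b_t(v_n)}\to\psi_t^a(\bm z)$ \ and \
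    $\dfrac{b(\bm x_n)}{b_t(v_n)}\to\psi_t^b(\bm z)$;
  \item[$(ii)$] $\pi\{\bm x_n,\,a(\bm x_n)+b(\bm x_n)\,y\}\to K(y)$ at every
    continuity point $y$ of $K$.
  \end{itemize}
\end{description}

\begin{theorem}[{\citealp[Theorem~1]{pct}}]\label{thm:main}
Suppose that Assumptions $A_0$, $A_1$ and $A_2$ hold. Then for every $t\ge k$,
as $u\to\infty$,
\begin{equation}\label{eq:limit}
  \left(\frac{X_0-u}{\sigma(u)},\frac{X_1-a_1(X_0)}{b_1(X_0)},\dots,
  \frac{X_t-a_t(X_0)}{b_t(X_0)}\right)\,\Big|\,\{X_0>u\}
  \cind (E_0,Z_1,\dots,Z_t),
\end{equation}
where
\begin{itemize}
\item[$(i)$] $E_0\sim H_0$ is independent of $(Z_1,\dots,Z_t)$;
\item[$(ii)$] $Z_0=0$, $\bm Z_{1:k-1}\sim G$ and
  \begin{equation}\label{eq:recursion}
    Z_s=\psi_s^a(\bm Z_{\sk})+\psi_s^b(\bm Z_{\sk})\,\eps_s,\qquad s\ge k,
  \end{equation}
  with $\eps_k,\eps_{k+1},\dots$ i.i.d.\ with law $K$ and independent of
  $(E_0,\bm Z_{1:k-1})$.
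\end{itemize}
\end{theorem}

\begin{remark}
The hypotheses of \citet{pct} imply ours. They also require that $H_0$, $K$ and
the margins of $G$ be non-degenerate, and that $a_t(v)+b_t(v)x\to\infty$ for
$1\le t<k$; we use neither condition. They state $A_2(ii)$ with bounded
continuous test functions, which is equivalent. They also state $A_2$ for
families $\bm z_v\to\bm z$ as $v\to\infty$. This gives the sequential form: a
sequence violating it has a violating subsequence with $v_n$ strictly
increasing, and that subsequence extends to a family on setting
$\bm z_v=\bm z$ for all other $v$. Finally, nothing changes if $b$ is allowed
to vanish, since $A_2(ii)$ forces $b(\bm x_n)>0$ for all large $n$.
\end{remark}

\subsection{Scale norming for nonnegative chains}

Now let the chain be nonnegative. Put $b_0(v)=v$, and for $t\ge1$ let
$b_t:(0,\infty)\to(0,\infty)$ be measurable. In this setting the convergence of
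the kernel can be expected only in the open orthant.

\begin{description}
\item[Assumption $B_1$.] Assumption $A_1$ holds with $a_t\equiv0$, and $G$ is
  concentrated on $(0,\infty)^{k-1}$.

\item[Assumption $B_2$.] There are a measurable function
  $b:[0,\infty)^k\to[0,\infty)$, continuous functions
  $\psi_t^b:(0,\infty)^k\to(0,\infty)$ for $t\ge k$, and a distribution $K$
  concentrated on $(0,\infty)$ with the following property. If $t\ge k$,
  $v_n\to\infty$ and $\bm z_n\to\bm z$ in $(0,\infty)^k$, then the points
  $\bm x_n=\bm b_{\tk}(v_n)\,\bm z_n$ satisfy
  \begin{itemize}
  \item[$(i)$] $b(\bm x_n)/b_t(v_n)\to\psi_t^b(\bm z)$;
  \item[$(ii)$] $\pi\{\bm x_n,\,b(\bm x_n)\,y\}\to K(y)$ at every continuity
    point $y$ of $K$.
  \end{itemize}
\end{description}

\begin{theorem}\label{thm:scale}
Suppose that Assumptions $A_0$, $B_1$ and $B_2$ hold. Then the conclusion of
Theorem~\ref{thm:main} holds with $a_t\equiv0$, with $\psi^a_t\equiv0$ and with
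$Z_0=1$.
\end{theorem}

\begin{remark}
Theorem~3 of \citet{pct} reaches this conclusion under the further hypothesis
that, for each $t\ge k$,
\begin{equation}\label{eq:extra}
  \sup\{\lVert\bm z\rVert_\infty:\bm z\in(0,\infty)^k,\ \psi_t^b(\bm z)\le c\}
  \to0\qquad\text{as }c\downarrow0 .
\end{equation}
This serves there, in a second induction, to bound the mass near the boundary
of the orthant. The pathwise proof needs no such bound.
\end{remark}

\section{An example from the inverted max-stable class}\label{sec:example}

The following chain is Example~2 of \citet{pct}, from which we take the norming
functions. It satisfies the hypotheses of Theorem~\ref{thm:scale}, but violates
\eqref{eq:extra} whenever $k\ge2$.

\begin{example}[Inverted logistic dependence]
Fix $\alpha\in(0,1)$ and let $\varphi(s)=\exp(-s^\alpha)$. Consider the
stationary chain in which $k+1$ consecutive states have survivor function
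$\varphi(x_0^{1/\alpha}+\dots+x_k^{1/\alpha})$. Its margins are unit
exponential, so $A_0$ holds with $\sigma\equiv1$. Let $1\le j\le k$, condition
on $j$ consecutive states with values $x_i>0$, and put
$S=\sum_i x_i^{1/\alpha}$. The joint survivor function of the next
$m\le k+1-j$ states, evaluated at $S^{\alpha(1-\alpha)}\bm w$ with
$\bm w\in[0,\infty)^m$, is
\[
  \frac{\varphi^{(j)}\big(S+S^{1-\alpha}\sum_i w_i^{1/\alpha}\big)}
       {\varphi^{(j)}(S)}
  \to\exp\Big(-\alpha\sum_i w_i^{1/\alpha}\Big),\qquad S\to\infty,
\]
because $\varphi^{(j)}(s)/\{(-\alpha s^{\alpha-1})^j\varphi(s)\}\to1$ as
$s\to\infty$. Take
\[
  b(\bm x)=\Big(\sum_i x_i^{1/\alpha}\Big)^{\alpha(1-\alpha)},\qquad
  b_t(v)=v^{\beta_t},\qquad \beta_t=(1-\alpha)^{\lceil t/k\rceil}.
\]
The case $j=1$ gives $B_1$, and the case $j=k$ gives $B_2(ii)$ with
$K(y)=1-\exp(-\alpha y^{1/\alpha})$ for $y>0$. Since $\beta_t$ is
non-increasing and $\beta_t=(1-\alpha)\beta_{t-k}$, Assumption $B_2(i)$ holds
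with
\[
  \psi_t^b(\bm z_{\tk})=
  \Big(\sum_{t-k\le i<t:\ \beta_i=\beta_{t-k}} z_i^{1/\alpha}\Big)^{\alpha(1-\alpha)} .
\]
Thus Theorem~\ref{thm:scale} applies. On the other hand,
$\psi_k^b(\bm z_{0:k-1})=z_0^{1-\alpha}$, so for $k\ge2$ the supremum in
\eqref{eq:extra} at $t=k$ is infinite for every $c>0$.
\end{example}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{sec:proofs}

Beyond the elementary properties of weak convergence, we use only Skorokhod's
representation theorem in $\RR^k$ \citep[Theorem~6.7]{bill99}: \emph{if
$\mu_n\wk\mu$ on $\RR^k$, then some probability space carries random vectors
$\bm\xi_n\sim\mu_n$ and $\bm\xi\sim\mu$ with $\bm\xi_n\to\bm\xi$ almost surely.}
It is applied once, to the first $k$ states, before the transition kernel
enters.

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to prove \eqref{eq:limit} along an arbitrary sequence of thresholds
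$u_n\to\infty$. A superscript $n$ refers to the threshold $u_n$.

\medskip\noindent\emph{Step 1: the first $k$ states.}
Put $E=(X_0-u)/\sigma(u)$ and
$\bm W=\{\bm X_{1:k-1}-\bm a_{1:k-1}(X_0)\}/\bm b_{1:k-1}(X_0)$. Conditioning
on $X_0$ gives
\[
  \big|\PP(E\le x,\bm W\le\bm z\mid X_0>u)-\PP(E\le x\mid X_0>u)\,G(\bm z)\big|
  \le\sup_{v>u}|G_v(\bm z)-G(\bm z)| .
\]
By $A_0$ and $A_1$, the first probability tends to $H_0(x)G(\bm z)$ whenever
$x$ and $\bm z$ are continuity points of $H_0$ and $G$. Such pairs are dense in
$\RR^k$, so the law of $(E,\bm W)$ given $X_0>u$ converges weakly to
$H_0\otimes G$. (For $k=1$ this is just $A_0$.) Skorokhod's theorem provides
vectors $(E^n,\bm Z^n_{1:k-1})$ having these laws at $u=u_n$, with
\begin{equation}\label{eq:start}
  (E^n,\bm Z^n_{1:k-1})\to(E_0,\bm Z_{1:k-1})\sim H_0\otimes G
  \qquad\text{almost surely.}
\end{equation}
Set $Z_0^n=Z_0=0$ and $V_n=u_n+\sigma(u_n)E^n$. Then $V_n>u_n$ almost surely.

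\medskip\noindent\emph{Step 2: common noise for the later states.}
Adjoin i.i.d.\ uniform variables $U_k,U_{k+1},\dots$ on $(0,1)$, independent of
everything in Step~1, and define
\[
  X_s^n=a_s(V_n)+b_s(V_n)Z_s^n\quad(0\le s<k),\qquad
  X_s^n=\pi^{\leftarrow}(\bm X^n_{\sk},U_s)\quad(s\ge k).
\]
The first formula undoes the normalization, and the second makes transitions
according to $\pi$. Conditioning on $X_0>u_n$ does not alter the transitions,
so $\{X_s^n\}$ has the law of $\{X_s\}$ given $X_0>u_n$, and $X_0^n=V_n$. For
$s\ge k$ put
\[
  Z_s^n=\frac{X_s^n-a_s(V_n)}{b_s(V_n)},\qquad \eps_s=K^{\leftarrow}(U_s),
\]
and define $Z_s$ by \eqref{eq:recursion}. Then $(E^n,\bm Z^n_{1:t})$ has the
law on the left of \eqref{eq:limit} at $u=u_n$, while $(E_0,\bm Z_{1:t})$
satisfies $(i)$ and $(ii)$ by construction. It remains to show that
$Z_s^n\to Z_s$ almost surely for each $s$.

\medskip\noindent\emph{Step 3: convergence along a sample path.}
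Let $D\subset\RR$ be a countable dense set of continuity points of $K$. Fix an
outcome for which \eqref{eq:start} holds, $V_n\to\infty$, and no $U_s$ lies in
the countable set $K(D)$. Almost every outcome has these properties.

We know that $Z_s^n\to Z_s$ for $s<k$. Let $s\ge k$ and suppose that
$\bm Z^n_{\sk}\to\bm Z_{\sk}$. Then $A_2$ applies to the points
\[
  \bm x_n:=\bm X^n_{\sk}=\bm a_{\sk}(V_n)+\bm b_{\sk}(V_n)\,\bm Z^n_{\sk}.
\]
Consider the residual $\eta_n=\{X_s^n-a(\bm x_n)\}/b(\bm x_n)$. By
\eqref{eq:inverse},
\[
  \eta_n\le y\iff U_s\le\pi\{\bm x_n,\,a(\bm x_n)+b(\bm x_n)y\},
  \qquad\qquad
  \eps_s\le y\iff U_s\le K(y).
\]
For $y\in D$, the value of $\pi$ here tends to $K(y)\ne U_s$ by $A_2(ii)$.
Hence, for all large $n$, we have $\eta_n\le y$ if and only if $\eps_s\le y$.
As $D$ is dense, $\eta_n\to\eps_s$. Now $A_2(i)$ gives
\[
  Z_s^n=\frac{a(\bm x_n)-a_s(V_n)}{b_s(V_n)}+\frac{b(\bm x_n)}{b_s(V_n)}\,\eta_n
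  \;\longrightarrow\;\psi_s^a(\bm Z_{\sk})+\psi_s^b(\bm Z_{\sk})\,\eps_s=Z_s .
\]
By induction, $Z_s^n\to Z_s$ for every $s$. \qed

\subsection{Proof of Theorem~\ref{thm:scale}}

Take $u_n>0$ and repeat the proof above, with $a$, $a_t$ and $\psi_t^a$ equal
to zero and with $Z_0^n=Z_0=1$. Since $b_0(v)=v$, we again have $X_0^n=V_n$.
Almost surely, $Z_1,\dots,Z_{k-1}$ and all the $\eps_s$ are positive, so
$Z_s=\psi_s^b(\bm Z_{\sk})\,\eps_s$ is well defined and positive for every
$s\ge k$. At time $s$, Step~3 invokes $A_2$ only along the sequence
$\bm Z^n_{\sk}\to\bm Z_{\sk}$. The limit lies in the open set $(0,\infty)^k$,
and so do all but finitely many terms. Thus $B_2$ can be invoked instead.
Moreover, $B_2(i)$ gives $b(\bm x_n)>0$ for large $n$, so that $\eta_n$ is
defined. The rest is unchanged. \qed

\end{document}
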